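\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\var{\varepsilon}
\def\la{\lambda}

\title{Short proofs of rigidity for curves with the Poritsky property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The string construction and the area construction each define a one-parameter family of maps of a convex curve to itself. The curve has the corresponding {\it Poritsky property} if a single parameter turns all these maps into translations. Extending a theorem of H.~Poritsky, A.~Glutsyuk proved that in constant curvature a $C^2$-germ with either property is a conic. He also proved that on any Riemannian surface the string parameter is the Lazutkin parameter, and that a germ with the string property is determined by its 4-jet. We give short self-contained proofs of these four theorems, under the same or weaker hypotheses. The two theorems on conics follow from one observation in linear algebra, which produces the equation of the conic directly. The theorem on 4-jets follows from a singular second order differential equation with characteristic exponents 3 and~4.
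\end{abstract}

\tableofcontents

\section{Introduction and main results}

A loop of string pulled tight around a convex curve $\gamma$ traces a billiard table with caustic $\gamma$. The string leaves $\gamma$ at two points, and sending the first to the second defines a map of $\gamma$ for each length of the string. On an ellipse all these maps are translations in one parameter. Poritsky \cite[section 7]{por} showed that this property characterizes conics in the plane, and deduced a case of the Birkhoff Conjecture on integrable billiards. Glutsyuk \cite{gl} carried the characterization over to surfaces of constant curvature and to outer billiards, and proved two further theorems valid for arbitrary metrics.

This paper gives simpler proofs of these four results. They are stated in Subsections 1.1--1.4, together with a comparison with earlier proofs. Section 2 contains the common background, and Sections 3--6 prove one theorem each. We use only textbook facts about Jacobi fields and ordinary differential equations. The complementary results of \cite{gl} (regularity of the string foliation, billiard-like symplectic maps, a line field on the space of 4-jets) are neither used nor reproved.

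Throughout, $\Sigma$ is a surface with a $C^m$-smooth Riemannian metric, $m\geq3$. By a {\it curve} we mean a germ of $C^2$-smooth curve $\gamma(s)$ with non-zero geodesic curvature $\kappa$, parametrized by length. We represent it by a sufficiently short open arc and orient $\Sigma$ locally so that $\kappa>0$. A {\it parameter} is a $C^1$-function $t(s)$ with $t'>0$. We write $A=\gamma(a)$, $B=\gamma(b)$.

\subsection{The string construction and conics}

For $a<b$ let $C$ be the intersection point of the geodesics $G_A$, $G_B$ tangent to $\gamma$ at $A$, $B$ (see Subsection 2.1). The excess length of a string pulled to $C$ is
$$L(a,b)=|AC|+|CB|-(b-a).$$

\begin{definition}
A curve has the {\it string Poritsky property} if there are a parameter $t$ and, for all small $p>0$, constants $c_p$ such that $L(a,b)=p$ implies $t(b)-t(a)=c_p$. We then call $t$ a {\it string parameter.}
\end{definition}

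The surfaces of constant curvature $0$, $1$, $-1$ are taken in their models
$$\{x_3=1\},\qquad \{x_1^2+x_2^2+x_3^2=1\},\qquad \{x_1^2+x_2^2-x_3^2=-1,\ x_3>0\}$$
in $\rr^3$; other values of the curvature reduce to these by scaling. A curve in a model is a {\it conic} if it lies in a cone $\{Mx\cdot x=0\}$, where $M\neq0$ is a real symmetric matrix. Dot and cross products in $\rr^3$ are always the Euclidean ones.

\begin{theorem}[{\cite[proposition 1.6, theorem 1.7]{gl}}]\label{tstring}
A $C^2$-smooth curve on a surface of constant curvature has the string Poritsky property if and only if it is a conic.
\end{theorem}

The proofs in \cite{por,gl} start from a relation between the two tangent segments, and so does ours (Corollary \ref{ccob}). In \cite{gl} one then applies Ceva's Theorem in each geometry to get an incidence property of circumscribed triangles. The same property is established for conics, by way of confocal billiards and a symplectic argument, and $\gamma$ is compared with a pencil of conics. Lemma \ref{lconic} replaces all these steps and gives both implications. Another route, for $C^\infty$-curves in the plane, goes through Liouville nets and their classification \cite{git}.

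\subsection{The area construction and conics}

For $a<b$ let $S(a,b)$ be the area between the arc $AB$ and its geodesic chord. On a surface of constant curvature, the outer billiard about the envelope of the chords with $S=p$ sends one end of each such chord to the other. The next definition says that these maps are translations.

\begin{definition}
A curve has the {\it area Poritsky property} if there are a parameter $t$ and, for all small $p>0$, constants $c_p$ such that $S(a,b)=p$ implies $t(b)-t(a)=c_p$.
\end{definition}

\begin{theorem}[{\cite[proposition 1.11, theorem 1.13]{gl}}]\label{tarea}
A $C^2$-smooth curve on a surface of constant curvature has the area Poritsky property if and only if it is a conic.
\end{theorem}

The proof closest to ours is due to Arnold and Tabachnikov \cite{at}. They relate the area property to the determinant identity (\ref{sym}) below. For a smooth curve they expand this identity to the fifth order and invoke the differential equation of conics from affine or projective geometry; see also \cite[lemma 12]{tab}. We solve the identity without differentiating it, so $C^2$-curves need no extra work.

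\subsection{The string parameter and the Lazutkin parameter}

The function $\int\kappa^{2/3}ds$ is called the {\it Lazutkin parameter,} after \cite{laz}.

\begin{theorem}\label{tlaz}
For a $C^3$-smooth metric, every string parameter $t$ on a $C^2$-smooth curve satisfies $t'=\mathrm{const}\cdot\kappa^{2/3}$.
\end{theorem}

For $C^3$-curves this is \cite[theorem 1.15]{gl}. As there, it follows from the leading term of $L$. We find that term by integrating an exact formula for $dL$.

\subsection{Curves with a common 4-jet}

\begin{theorem}\label{tjet}
For a $C^4$-smooth metric, two $C^4$-smooth germs of curves with the string Poritsky property and the same 4-jet coincide.
\end{theorem}

This contains \cite[theorem 1.19]{gl}, where the metric is $C^6$ and the curves are $C^5$. The only earlier proof known to us \cite[section 8]{gl} determines how a sixth order Taylor coefficient of $L$ depends on the jets of the curve and of the metric, and derives a fifth order equation for the curve. Instead, we fix one end of the string at the base point. This gives a second order equation, singular at that point, and only its Euclidean leading part has to be computed.

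\section{Background: a pair of tangent geodesics}

\subsection{Jacobi fields and rescaling}

Let $K$ be the Gaussian curvature. For a unit tangent vector $v$ define $J(v,r)$ by the Jacobi equation
$$J_{rr}+K(\exp rv)\,J=0,\qquad J(v,0)=0,\quad J_r(v,0)=1.$$
Since $K$ is $C^{m-2}$-smooth, so are $J$, $J_r$ and
\begin{equation}\label{jr}
\frac{J(v,r)}r=\int_0^1J_r(v,\tau r)\,d\tau,
\end{equation}
and the last function equals 1 at $r=0$. Given geodesic segments $AC$ and $BC$ with unit initial vectors $v_A$ and $v_B$, set
$$J_A=J(v_A,|AC|),\qquad J_B=J(v_B,|BC|),$$
and let $\theta$ be the oriented angle through which the path $ACB$ turns at $C$.

Fix $A=\gamma(a)$ and put $\kappa_0=\kappa(a)$. Choose a positively oriented chart $(x,y)$ centered at $A$ such that, at the origin, the metric tensor $g$ is the identity, the Christoffel symbols vanish, and $\partial_x=\gamma'(a)$. It is obtained from any chart by a polynomial change of degree two, so no smoothness is lost. The geodesic curvature of a graph $y(x)$, with $v=(1,y')$, is given by
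$\kappa|v|^3=\sqrt{\det g}\,\bigl(y''+\Gamma^2(v,v)-y'\,\Gamma^1(v,v)\bigr)$. Thus
\begin{equation}\label{graph}
y''=P(x,y,y')\,\kappa+Q(x,y,y'),\qquad P(0)=1,\quad Q(0)=0,
\end{equation}
where $P$ and $Q$ are $C^{m-1}$-smooth.

In the next lemma the point $B$ is not required to lie on $\gamma$.

\begin{lemma}\label{lscale}
Let $(\var,\la,\mu)$ be close to $(0,\kappa_0/2,\kappa_0)$, with $\var>0$. The geodesic through $B=(\var,\var^2\la)$ with slope $\var\mu$ crosses $G_A$ at a point $C$ with abscissa in $(0,\var)$. The quantities $J_A/\var$, $J_B/\var$, $\theta/\var$ extend to $C^{m-2}$-functions of $(\var,\la,\mu)$ on a neighborhood of $(0,\kappa_0/2,\kappa_0)$. Their values at $\var=0$ are
$$1-\la/\mu,\qquad \la/\mu,\qquad \mu.$$
\end{lemma}

\begin{proof}
Substitute $x=\var X$, $y=\var^2Y$. By (\ref{graph}), the equation of geodesics becomes
$$Y''=Q(\var X,\var^2Y,\var Y').$$
It is $C^{m-1}$-smooth in all variables, including $\var$, and reads $Y''=0$ at $\var=0$. Our two geodesics are the solutions with $Y(0)=Y'(0)=0$ and with $Y(1)=\la$, $Y'(1)=\mu$. For each of them $Y$ and $Y'$ are $C^{m-1}$-functions of $(X,\var,\la,\mu)$. At $\var=0$ they are the lines $Y=0$ and $Y=\la+\mu(X-1)$, which cross transversally at $X=1-\la/\mu\approx\frac12$. By the Implicit Function Theorem, the crossing point persists and is $C^{m-1}$-smooth in $(\var,\la,\mu)$.

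In the original chart each geodesic has slope $\var Y'$ and length element $\var\,|(1,\var Y')|\,dX$. Here the metric is taken at $(\var X,\var^2Y)$, so it is Euclidean at $\var=0$. Hence $|AC|/\var$, $|BC|/\var$, $\theta/\var$ are $C^{m-1}$-smooth and take the three stated values at $\var=0$. Formula (\ref{jr}) completes the proof.
\end{proof}

The curve $\gamma$ is a graph $y=h(x)$ with $h(0)=h'(0)=0$, $h''(0)=\kappa_0$. Its point $B$ with abscissa $\var$ and the geodesic $G_B$ correspond to
\begin{equation}\label{lamu}
\la=h(\var)/\var^2\to\kappa_0/2,\qquad \mu=h'(\var)/\var\to\kappa_0\qquad(\var\to0).
\end{equation}
So the lemma applies for $0<\var<\var_0$. Since $b-a\sim\var$, it gives
\begin{equation}\label{asym}
J_A\sim J_B\sim\frac{b-a}2,\qquad\theta\sim\kappa(a)(b-a)\qquad(b\to a+).
\end{equation}
The chart can be chosen to depend continuously on $a$, so $\var_0$ is locally uniform in $a$. Therefore, on a short arc, the point $C$ exists for all $a<b$, lies ahead of $A$ and behind $B$, and $J_A,J_B>0$, $0<\theta<\pi$. It is unique, because distinct geodesics meet at most once in a convex neighborhood.

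\subsection{The differential of $L$ and a criterion for the Poritsky property}

In the Euclidean plane the following formula is known from the theory of outer length billiards \cite[subsection 3.4]{alt}, \cite[section 2]{bt}.

\begin{lemma}\label{ldl}
The function $L$ is $C^1$-smooth on $\{a<b\}$, and
\begin{equation}\label{dl}
dL=\tan\frac\theta2\;\bigl(\kappa(b)J_B\,db-\kappa(a)J_A\,da\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Consider the $C^1$-map $E(s,r)=\exp(r\gamma'(s))$. Let $T=\partial_rE$, and let $N$ be $T$ rotated by $\pi/2$. The Jacobi field $\partial_sE$ has initial value $T$ and initial derivative $\kappa(s)N$. Hence
$$dE=T\,(ds+dr)+\kappa(s)J(\gamma'(s),r)\,N\,ds.$$
The lengths $l_A=|AC|$, $l_B=|BC|$ solve $C=E(a,l_A)=E(b,-l_B)$, and are $C^1$-smooth in $(a,b)$ by transversality. Differentiating and using $J(v,-r)=-J(-v,r)$, we get
$$T_A(da+dl_A)+\kappa(a)J_AN_A\,da=T_B(db-dl_B)-\kappa(b)J_BN_B\,db,$$
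where $(T_A,N_A)$, $(T_B,N_B)$ are the frames of $G_A$, $G_B$ at $C$. The second frame is the first one rotated by $\theta$. The scalar product with $T_A+T_B$ therefore yields
$$(1+\cos\theta)(dl_A+dl_B+da-db)=\sin\theta\,\bigl(\kappa(b)J_B\,db-\kappa(a)J_A\,da\bigr),$$
which is (\ref{dl}).
\end{proof}

On a short arc all values of $L$ and $S$ are small. So the two Poritsky properties say that $t(b)-t(a)$ is a function of $L$ or of $S$, respectively.

\begin{lemma}\label{lcrit}
Let $F$ be a $C^1$-function on $\{a<b\}$ with $dF=F_B\,db-F_A\,da$, where $F_A,F_B>0$, and let $t$ be a parameter. Then $t(b)-t(a)$ is a function of $F(a,b)$ if and only if $t'(a)F_B=t'(b)F_A$ for all $a<b$.
\end{lemma}

\begin{proof}
The equation says that $d(t(b)-t(a))$ vanishes on the level curves of $F$, so it is necessary. Conversely, it makes $F$ constant on each level set of $t(b)-t(a)$, since these sets are connected. Then $F=\phi(t(b)-t(a))$, and $\phi$ is invertible because $F_B>0$.
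\end{proof}

Taking $F=L$ gives the following relation. For constant curvature compare \cite[section 7]{por} and \cite[subsection 4.2]{gl}.

\begin{corollary}\label{ccob}
A parameter $t$ is a string parameter if and only if
\begin{equation}\label{cob}
\frac{t'(a)}{\kappa(a)}\,J_B=\frac{t'(b)}{\kappa(b)}\,J_A\qquad\text{for all }a<b.
\end{equation}
\end{corollary}

\section{Strings in constant curvature. Proof of Theorem \ref{tstring}}

In this section and the next, $\Sigma\subset\rr^3$ is one of the three models. Its geodesics are its sections by planes through the origin. Set
$$D(a,b)=\det\bigl(\gamma(a),\gamma'(a),\gamma(b)\bigr).$$

\begin{lemma}\label{lconic}
A curve $\gamma$ is a conic if and only if there is a continuous function $u>0$ such that
\begin{equation}\label{sym}
u(a)D(a,b)=u(b)D(b,a)\qquad\text{for all }a,b.
\end{equation}
\end{lemma}

\begin{proof}
In terms of the non-zero vectors $n=u\,\gamma\times\gamma'$, the identity reads
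\begin{equation}\label{symn}
n(a)\cdot\gamma(b)=n(b)\cdot\gamma(a).
\end{equation}
Suppose it holds. As $\gamma$ is not a geodesic, some three of its points $\gamma(b_i)$ form a basis of $\rr^3$. Let $e_i$ be the dual basis. Then
$$n(a)=\sum_i\bigl(n(a)\cdot\gamma(b_i)\bigr)e_i=\sum_i\bigl(n(b_i)\cdot\gamma(a)\bigr)e_i=M\gamma(a)$$
with a constant matrix $M\neq0$. It is symmetric by (\ref{symn}), since the points of $\gamma$ span $\rr^3$. Finally, $M\gamma\cdot\gamma=n\cdot\gamma=0$.

Conversely, let $M\gamma\cdot\gamma=0$ with $M\ne0$ symmetric. Then $M$ is invertible: otherwise its cone would lie in a union of two planes through the origin, and $\gamma$ would contain a geodesic arc. The non-zero vector $M\gamma$ is orthogonal to $\gamma$ and, by differentiation, to $\gamma'$. So $M\gamma=u\,\gamma\times\gamma'$ with $u$ continuous and nowhere zero. Changing the sign of $M$ if necessary, we have $u>0$, and (\ref{symn}) is the symmetry of $M$.
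\end{proof}

Let $\psi(r)=r$, $\sin r$, $\sinh r$ for curvature $0$, $1$, $-1$ respectively, so that $J(v,r)=\psi(r)$. The geodesic issued from a point $Z$ with unit velocity $v$ is
\begin{equation}\label{geod}
Z(r)=\psi'(r)Z+\psi(r)v.
\end{equation}
Along it $Z(r)\times Z'(r)$ is constant, since $Z''(r)$ is proportional to $Z(r)$. The area form on $T_Z\Sigma$ is $\det(Z,\cdot\,,\cdot)$. Indeed, this is clear at $(0,0,1)$, and the orientation-preserving isometries act transitively by matrices of determinant 1. We direct $\gamma$ so that $\kappa>0$ for this orientation.

\begin{proof}[Proof of Theorem \ref{tstring}]
Let $a<b$. With $T_A$, $T_B$ as in the proof of Lemma \ref{ldl}, we have $\gamma(a)\times\gamma'(a)=C\times T_A$ and $\gamma(b)\times\gamma'(b)=C\times T_B$. By (\ref{geod}), modulo multiples of $C$ we have $B\equiv J_BT_B$ and $A\equiv-J_AT_A$. Hence
\begin{equation}\label{dj}
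D(a,b)=J_B\sin\theta,\qquad D(b,a)=J_A\sin\theta.
\end{equation}
So (\ref{cob}) is exactly (\ref{sym}) with $u=t'/\kappa$. By Corollary \ref{ccob} and Lemma \ref{lconic}, a string parameter exists if and only if $\gamma$ is a conic.
\end{proof}

\section{Areas in constant curvature. Proof of Theorem \ref{tarea}}

Let $a<b$. Denote by $\ell$ the length of the chord $AB$, and by $\alpha$, $\beta$ its angles with the arc at $A$, $B$. Formula (\ref{geod}), applied to the chord from each of its ends, gives
$$D(a,b)=\psi(\ell)\sin\alpha,\qquad D(b,a)=\psi(\ell)\sin\beta.$$
Both numbers are positive by (\ref{dj}). In polar coordinates centered at $A$ the metric is $dr^2+\psi(r)^2d\varphi^2$. So, as $B$ moves along $\gamma$, the chord turns about $A$ at the rate $\partial\varphi/\partial b=\sin\beta/\psi(\ell)$, and it sweeps the area $\int_0^\ell\psi$ per unit angle. The same holds with the ends exchanged. Therefore
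$$dS=\frac{\int_0^\ell\psi(r)\,dr}{\psi(\ell)^2}\,\bigl(D(b,a)\,db-D(a,b)\,da\bigr).$$
By Lemma \ref{lcrit}, $t(b)-t(a)$ is a function of $S$ if and only if $t'(a)D(b,a)=t'(b)D(a,b)$. This is (\ref{sym}) with $u=1/t'$, and Lemma \ref{lconic} proves the theorem. \qed

\section{The leading term of $L$. Proof of Theorem \ref{tlaz}}

The metric is again arbitrary. Fix $a$ and let $b\to a+$. Then $L\to0$, and (\ref{dl}), (\ref{asym}) give $\partial L/\partial b\sim\kappa(a)^2(b-a)^2/4$. Hence
$$L(a,b)\sim\frac{\kappa(a)^2}{12}(b-a)^3.$$
For small $p>0$ define $b$ by $L(a,b)=p$. Then $c_p=t(b)-t(a)\sim t'(a)(b-a)$ as $p\to0$, so
$$\frac{t'(a)}{\kappa(a)^{2/3}}=\lim_{p\to0}\frac{c_p}{(12p)^{1/3}}.$$
The right-hand side does not depend on $a$. \qed

\section{A singular second order equation. Proof of Theorem \ref{tjet}}

Let $\gamma$ have the string Poritsky property. By Theorem \ref{tlaz}, relation (\ref{cob}) becomes
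\begin{equation}\label{cube}
\kappa(b)=\kappa(a)\,(J_A/J_B)^3.
\end{equation}
For planar conics this is a classical theorem attributed to Liouville: the two tangent segments are proportional to the cube roots of the radii of curvature.

Take for $A$ the base point of the germ, and write $\gamma$ as a graph $y=h(x)$ in the chart of Subsection 2.1. By (\ref{graph}), (\ref{lamu}) and (\ref{cube}), for small $x>0$ we have
\begin{equation}\label{ode}
h''=\Phi\Bigl(x,\frac h{x^2},\frac{h'}x\Bigr),
\end{equation}
where
$$\Phi(\var,\la,\mu)=\kappa_0\,P(\var,\var^2\la,\var\mu)\,(J_A/J_B)^3+Q(\var,\var^2\la,\var\mu)$$
and $J_A/J_B$ is the function of $(\var,\la,\mu)$ given by Lemma \ref{lscale}. Thus $\Phi$ depends only on the metric, the chart and $\kappa_0$. By that lemma with $m=4$, it is $C^2$-smooth near $(0,\kappa_0/2,\kappa_0)$, and
$$\Phi(0,\la,\mu)=\kappa_0\,(\mu/\la-1)^3.$$
In particular,
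\begin{equation}\label{lin}
\Phi_\la=-12,\qquad\Phi_\mu=6\qquad\text{at }(0,\kappa_0/2,\kappa_0).
\end{equation}

Now take two $C^4$-germs with the string Poritsky property and the same 4-jet at $A$. In a common chart they are graphs of solutions $h_1$, $h_2$ of the same equation (\ref{ode}). The difference $w=h_1-h_2$ satisfies $w=o(x^4)$ and $xw'=o(x^4)$. Also $h_i/x^2=\kappa_0/2+O(x)$ and $h_i'/x=\kappa_0+O(x)$. Subtracting the two equations and using the Mean Value Theorem with (\ref{lin}), we get
$$x^2w''=6xw'-12w+R,\qquad R=O(x)\bigl(|w|+|xw'|\bigr).$$

Without $R$ this is an Euler equation with solutions $x^3$ and $x^4$. We conclude by the usual estimate at a regular singular point. Put $U=xw'-3w$ and $V=xw'-4w$. Then $w=U-V$ and $xw'=4U-3V$, so
$$xU'=4U+R,\qquad xV'=3V+R,\qquad R=O(x)\bigl(|U|+|V|\bigr).$$
Hence $W=U^2+V^2$ satisfies $xW'\leq(8+cx)W$ for small $x>0$, with a constant $c$. The non-negative function $x^{-8}e^{-cx}W$ is therefore non-increasing. It tends to 0 as $x\to0+$, because $U,V=o(x^4)$. So it vanishes identically, and $w=0$ for small $x>0$.

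The string Poritsky property does not depend on the direction of the curve. Replacing $x$ by $-x$ gives $w=0$ for small $x<0$ as well. \qed

\begin{remark}
The smoothness of the curves in Theorem \ref{tjet} is automatic. For a $C^m$-metric, equation (\ref{ode}) holds on every $C^2$-curve with the string Poritsky property. On $0<x<\var_0$ it is a non-singular equation with $C^{m-2}$-smooth right-hand side, so $h$ is $C^m$-smooth there. Since $\var_0$ is locally uniform in $A$, moving $A$ shows that the whole curve is $C^m$-smooth.
\end{remark}

\end{document}
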